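# Steering a Mott insulator into a superfluid, and into any other homogeneous state, in an amplitude-modulated optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that amplitude modulation of a uniform optical lattice can take a Mott insulator to any state with the same density and symmetries, on any finite window and to any accuracy. The same pulses work for all large lattices, and $U/J$ may be arbitrarily large throughout. In particular, the insulator can be switched to a superfluid whose condensate fraction is arbitrarily close to one on any prescribed length scale. The result holds in every dimension and at every integer filling, for the single-band model with generic on-site energies. It gives no practical bound on the duration.

A quantum phase transition is usually crossed by slowly changing a parameter of the Hamiltonian. In a finite system the adiabatic theorem guarantees success. In an infinite one the gap closes on the way, and the guarantee is lost. One may then ask which phases can be reached at all, with fields that act on every site alike and in a time independent of the system size.

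For bosons in an optical lattice, the ratio of the repulsion $U$ to the tunneling $J$ decides between the superfluid (SF) and the Mott insulator (MI) [1]. Genkin [2] proposed to shift this transition by modulating the lattice amplitude with strength $\varepsilon$. From renormalized values of $U$ and $J$ he predicted an interval of the MI phase, of width proportional to $\varepsilon^2$, that the modulation switches to the SF phase. Lattice shaking was later shown to drive the transition [3].

Resonant amplitude modulation gives occupation-dependent tunneling and tunable interactions, both in tilted lattices [4] and, closest to our setting, in untilted ones [5]. The phases of the resulting effective models were found by mean-field or numerical methods. Depth ramps have been optimized numerically for finite chains [6]. On the rigorous side, each finite superlattice with several independent global controls is universal [7]. We know of no proof that any modulation brings an infinite MI close to a superfluid.

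In this letter we give such a proof. It applies to arbitrarily deep insulators, and the target can be any state allowed by symmetry.

There are two obstacles. First, the tunneling is never negative, so every pulse contains a drift term of fixed sign. In finite systems recurrence undoes a drift [8], but an infinite system does not recur. We show that the Hilbert-space fragmentation of strongly interacting chains [9] makes this drift recur locally.

Second, the modulation cannot distinguish sites. We let quantum fluctuations create rare markers, an idea used by Vollbrecht and Cirac [10] for computing on a chain with internal levels. The distance to the nearest marker gives each bond a name. These names suffice to cut almost all of the lattice into cubes and to control every cube.

*The model and the result.*

On a periodic cubic lattice of $L^d$ sites, with $\hbar=1$, let

$$H(t)=-\sum_{\alpha=1}^d J_\alpha(t)\sum_{(x,y)\parallel\alpha} b_y^\dagger b_x+\sum_x E(n_x). \tag{1}$$

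The inner sum runs over ordered pairs of neighbors along the axis $\alpha$. The depth of the standing wave along $\alpha$ sets $J_\alpha$. As in [5], we neglect the much weaker dependence of $E$ on the depth. With $\mu(q)=E(q+1)-E(q)$, we assume that

$$\text{the numbers }\mu(q)-\mu(r),\quad q\ne r,\text{ are pairwise different.} \tag{2}$$

Real lattices have a three-body shift $U_3$ [11]. For $E(k)=U\binom k2+U_3\binom k3$ one finds $\mu(q)-\mu(r)=(q-r)[U+U_3(q+r-1)/2]$. So (2) holds whenever $U_3/U$ is irrational.

A *pulse* is a time interval in which one axis is modulated and the others are closed:

$$J_\alpha(t)=J[1+\varepsilon\cos(\nu t+\varphi)],\qquad J_\beta=0\quad(\beta\neq\alpha). \tag{3}$$

The axis, frequency, phase and duration may change from pulse to pulse. The initial state is the Mott state, with $n\ge1$ atoms on every site.

A state $\omega$ of the infinite lattice is a consistent family of density matrices $\omega_W$ on finite sets $W$. We call it *homogeneous* if:

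- it is invariant under translations and the reflections $x_\alpha\to-x_\alpha$;
- each $\omega_W$ commutes with the number of atoms in $W$;
- its mean occupation is $n$.

**Theorem.** Assume (2). Let $\omega$ be homogeneous, $W$ finite, $\delta>0$ and $0<\varepsilon\le1$. There are $\tau_0,J_0,L_0>0$ with the following property. For every $0<J\le J_0$, one finite sequence of pulses, of total duration at most $\tau_0/J$, takes the Mott state to a state $\rho$ with

$$\|\rho_W-\omega_W\|_1\le\delta\qquad\text{for all }L\ge L_0 .$$

To obtain the MI–SF switch, let $\omega$ be the phase-averaged product of coherent states of amplitude $\sqrt n$, and let $W$ be a cube of any size. The occupation $N_0=|W|^{-1}\sum_{x,y\in W}b_x^\dagger b_y$ of its zero-momentum mode has mean $n|W|$ in $\omega$. The mean of a nonnegative operator is lower semicontinuous in the state. Hence the condensate fraction $\langle N_0\rangle/(n|W|)$ tends to one as $\delta\to0$, in every translate of $W$ at once. One may equally take for $\omega$ an infinite-volume limit of Bose–Hubbard ground states at any coupling, including the critical one.

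The axes need not be closed exactly. The proof allows $J_\beta\le\lambda J$ for some $\lambda>0$ independent of $J$ and $L$. The tunneling falls roughly as $\exp(-2\sqrt{V_0/E_R})$ with the depth $V_0$ in recoil units $E_R$. Closing an axis therefore takes a relative change of depth of about $\sqrt{E_R/V_0}\,\ln(1/\lambda)$, which is small in a deep lattice.

*Averaging over the modulation.*

We use the Lieb–Robinson bound [12] in the following form. Let a Hamiltonian be a sum of finite-range terms of norm at most $g(t)$, and let $O$ be a local observable of norm one. The evolved observable is a sum $\sum_{r\ge0}O_r$. Here $O_r$ lies within distance $r$ of the support of $O$, depends only on the terms there, and obeys

$$\|O_r\|\le C\min\{1,\ e^{C\int g\,dt-r/C}\}. \tag{4}$$

Constants $C$ never depend on $L$. By (4), a fixed number of commutators of an evolved observable with such Hamiltonians is bounded uniformly in $L$. States evolved in this way from the Mott state have a limit as $L\to\infty$, with exponentially decaying correlations. Probabilities below refer to this limit.

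Let $\sigma^{pq}_{xy}$ change the occupations $(n_x,n_y)=(p,q)$ to $(p-1,q+1)$ and annihilate all other pairs. Put $X^\alpha_{pq}=\sum_{(x,y)\parallel\alpha}\sigma^{pq}_{xy}$, so that $X_{pq}^{\alpha\dagger}=X^\alpha_{q+1,p-1}$. In the frame rotating with $\sum_xE(n_x)$, the Hamiltonian is

$$-\sum_\alpha J_\alpha(t)\sum_{p,q}\sqrt{p(q+1)}\;e^{i\nu_{pq}t}X^\alpha_{pq},\qquad \nu_{pq}=\mu(q)-\mu(p-1).$$

By (2), $\nu_{pq}$ vanishes only for $p=q+1$, and the other frequencies are distinct. A pulse with $\nu=\nu_{pq}\neq0$ therefore has the time average $J\bar H$, where (compare [5])

$$\bar H=-K_\alpha-zX^\alpha_{pq}-\bar zX^{\alpha\dagger}_{pq},\qquad K_\alpha=\sum_{c\ge0}(c+1)X^\alpha_{c+1,c}, \tag{5}$$

and $z=\frac\varepsilon2\sqrt{p(q+1)}\,e^{-i\varphi}$. A nonresonant pulse gives $z=0$. We call $-K_\alpha$ the *drift*. It swaps neighboring occupations that differ by one.

**Lemma 1.** Fix finitely many pulses of durations $\tau_i/J$, whose resonant transitions $X_{pq}^\alpha$ involve occupations at most $M$, where $M\ge n$. As $J\to0$, the rotating-frame state on $W$ tends, uniformly in $L$, to the state produced by the Hamiltonians (5) in the times $\tau_i$.

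*Proof.* We first cut off large occupations, as in [13]. The commutator of $(n_x+1)^r$ with $b_y^\dagger b_x$ has at most one entry in each row and column. That entry is bounded by $C_r[(n_x+1)^r+(n_y+1)^r]$. By translation invariance,

$$\frac{d}{dt}\langle(n_x+1)^r\rangle\le C_rJ\,\langle(n_x+1)^r\rangle ,$$

so all moments stay bounded, uniformly in $J$ and $L$.

Delete all hops that involve occupations above $M'\ge M$. Applied to the true state, the deleted terms on one bond have norm at most $C_rJM'^{-r}$, for every $r$. When a Hamiltonian $H$ is replaced by $H'$, the final mean of $O$ changes in modulus by

$$\Big|\int dt\,\langle\psi(t)|[H-H',O(t)]|\psi(t)\rangle\Big|, \tag{6}$$

where $\psi$ evolves with $H$ and $O$ evolves backward with $H'$. For the cutoff, (4) holds with $g=CJM'$. So (6) is at most $C_rM'^{\,d+1-r}$, which is small for large $r$ and $M'$.

Now fix $M'$ and compare the cut-off Hamiltonian with its average. In (6) we meet finitely many integrals $J\int e^{i\Omega t}F(t)\,dt$ with $\Omega\ne0$. By (4), $F=O(1)$ and $\dot F=O(J)$. Integration by parts over a time $O(1/J)$ gives $O(J)$. Finally, the averaged evolution never creates occupations above $M$, so it does not depend on $M'$. ∎

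By the same estimate, a residual tunneling $J_\beta\le\lambda J$ adds an error $O(\lambda)$.

To return to the laboratory frame, note that the times $T$ at which all $e^{-iE(k)T}$, $k\le M$, are close to $1$ have bounded gaps. We prolong the last pulse to such a time, at a further cost $O(J)$. It is thus enough to prove the theorem for the averaged pulses (5), with occupations at most $M$.

*Reversing the drift.*

Let $\mathfrak g$ be the complex Lie algebra generated by the $K_\alpha$ and the $X^\alpha_{pq}$ with $p\ne q+1$ and $p,q+1\le M$. Its elements are translation-invariant sums of finite-range terms, and it is closed under adjoints. For the moment we also allow the *reversed drifts* $e^{-i\tau K_\alpha}$, $\tau>0$.

**Lemma 2.** Apply finitely many Hermitian elements of $\mathfrak g$ in turn, each for a finite time. A finite sequence of averaged pulses and reversed drifts follows this evolution on any finite window, at all intermediate times, to any accuracy and uniformly in $L$. An element that is a sum of Hamiltonians (5) needs no reversed drift.

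*Proof.* A Hermitian $A\in\mathfrak g$ is a real combination of nested commutators $i[\cdot,\cdot]$ of the operators $K_\alpha$ and $zX^\alpha_{pq}+\text{h.c.}$ Products of group commutators give an integer $r$ and a word $F(u)$ in their evolutions, with durations that are multiples of positive powers of $u$, such that

$$F(u)^\dagger OF(u)=O+iu^r[A,O]+O(u^{r+1}).$$

By (4), the Taylor remainder is uniform in $L$ and along the exact evolution of $O$. Telescoping over $O(u^{-r})$ words gives an error $O(u)$. Within one word a local observable changes by $O(u)$, which covers the intermediate times.

Each of $\pm K_\alpha$ and $zX^\alpha_{pq}+\text{h.c.}$, for any complex $z$, is a positive combination of Hamiltonians (5) and $+K_\alpha$. The same argument with the Trotter formula finishes the proof. ∎

Call a site an *$\alpha$-wall* if its occupation differs by at least $3$ from those of both its neighbors along $\alpha$.

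**Lemma 3.** Let $\psi$ arise from the Mott state by finitely many averaged pulses and reversed drifts. Suppose that $\alpha$-walls have positive probability in $\psi$. Then, on any finite window and to any accuracy, $e^{-i\tau K_\alpha}\psi$ is approximated by $e^{i\tau'K_\alpha}\psi$, with one $\tau'>0$ for all large $L$.

*Proof.* Regard the occupations on a line as letters permuted by $K_\alpha$. Let $c$ be a wall and $c'$ one of its two original neighbors. A letter that gets between them must pass $c'$, so it equals $c'\pm1$ and differs from $c$ by at least $2$. Hence $c$ never moves.

Let $\Pi$ project on the event that every $\alpha$-line through the window has two walls on each side of it, within a distance $r$. Decay of correlations and Chebyshev's inequality give $\|(1-\Pi)\psi\|\to0$ as $r\to\infty$.

Let $O$ act on the window and put $\mathcal U=e^{itK_\alpha}$, with any real $t$. Apply $\mathcal U^\dagger O\mathcal U$ to a configuration in $\Pi$. During $\mathcal U$, the inner walls keep the original neighbors of the outer walls out of the window, so $O$ does not alter them. The outer walls therefore stay fixed during $\mathcal U^\dagger$ as well. The evolution beyond them commutes with $O$ and cancels. Thus

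$$\mathcal U^\dagger O\,\mathcal U\,\Pi=e^{-itK'}Oe^{itK'}\,\Pi ,$$

where $K'$ is the part of $K_\alpha$ within distance $r$ of the window. This is a fixed finite matrix, so $e^{i(\tau+\tau')K'}$ is arbitrarily close to $1$ for suitable $\tau'>0$. ∎

Suppose that walls along every axis have probability bounded below during each stage of the ideal evolution that needs reversed drifts. A sufficiently accurate sequence from Lemma 2 inherits this property. We then replace its reversed drifts by nonresonant pulses, from the last to the first. By (4), each replacement only has to be accurate on a finite window determined by the pulses that follow it.

It remains to reach $\omega$ with three elements $A_1,A_2,A_3$ of $\mathfrak g$, while keeping walls present.

*The target state on a cube.*

Fix a small $\eta>0$, and assume without loss that $W$ is a cube centered at the origin. We construct a state $\Phi$ of exactly $n|Q|$ atoms on a cube $Q=[-a,a]^d$. The average of its reduced states over the translates of $W$ in $Q$ will be within $O(\eta)$ of $\omega_W$.

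Choose an odd $\ell$ so large that all but a fraction $\eta$ of the translates of $W$ centered in a cube of side $\ell$ lie inside it. On such a cube write $\omega=\sum_iw_i|\phi_i\rangle\langle\phi_i|$, where $\phi_i$ has $N_i$ atoms and $\sum_iw_iN_i=n\ell^d$.

Let $Q$ consist of $k^d$ such cubes, with $k$ odd. Select $k'=\lfloor(1-\eta)k^d\rfloor$ of them. Put $\phi_i$ on $\lfloor k'w_i\rfloor$ of the selected cubes, and leave the other selected cubes empty. By dominated convergence, the numbers of empty cubes and of leftover atoms are both $o(k^d)$. For large $k$ the unselected cubes can hold all remaining atoms, with $n$ or $n+1$ on each site. This product state is $\Phi$.

Let $h\ge\max(3,n+1)$ bound the occupations in $\Phi$, and set $M=h+4$. If $\omega$ has bounded occupations, then $h$ can be chosen independently of $W$ and $\delta$.

The *elementary hops* $v$ are the $\sigma^{pq}$ with $p\ne q+1$ and $p,q+1\le h$, together with $\sum_{c<h}(c+1)\sigma^{c+1,c}$.

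**Lemma 4.** Restrict occupations to at most $h$.

(a) On one bond $(x,y)$, Lie polynomials in the elementary hops and their adjoints give every $\sigma^{pq}_{xy}$, and also $n_y-n_x$.

(b) On $Q$, in the sector of $n|Q|$ atoms, the hops on all bonds generate every traceless operator.

*Proof.* (a) Let $\sigma_c=\sigma^{c+1,c}_{xy}$ and $v=\sum_c(c+1)\sigma_c$. Different $\sigma_c$ act in different sectors of $n_x+n_y$, so

$$(\mathrm{ad}\,[v,v^\dagger])^jv=\sum_c[2(c+1)^2]^j(c+1)\sigma_c .$$

Inverting a Vandermonde matrix isolates each $\sigma_c$. The commutators $[\sigma,\sigma^\dagger]$ then span the diagonal operators that are traceless in each sector. The operator $n_y-n_x$ is one of these.

(b) Number the sites along a path through all of $Q$. We may assume $|Q|\ge5$, and $|Q|$ is odd. Let

$$u=(n+1,n-1,\dots,n+1,n-1,n),\qquad u'=(n,n+1,n-1,\dots,n+1,n-1).$$

One gets $u'$ from $u$ by moving an atom across each successive bond, always from the odd site to the even one. Take the nested commutator of these hops. At each step the product in the opposite order vanishes, because the new hop leaves the shared site with a value different from that in $u$. The result is the matrix unit $e_{u'u}=|u'\rangle\langle u|$.

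The hop $\sigma$ from site $3$ to site $2$ that acts on $u$ takes it to a third configuration $u''$, and $\langle u'|\sigma=0$. So $[\sigma,e_{uu'}]=e_{u''u'}$, and we have all off-diagonal matrix units on three configurations.

Suppose we have them on a set $S$ with $|S|\ge3$, and a hop $\sigma$ takes $u_0\in S$ to $w\notin S$. For two other elements $u_1,u_2\in S$,

$$[[\sigma,e_{u_0u_1}],e_{u_1u_2}]=e_{wu_2},$$

so $w$ can be added to $S$.

Finally, hops connect all configurations. Indeed, an atom can be transferred along any path from an occupied site to a site that is not full. If the next site is not full, hop and continue. If it is full, first transfer an atom from that site and then hop. ∎

Hence some Lie polynomial $G$ in the hops of $Q$ is Hermitian and conserves the atom number, and $e^{-iG}$ maps the Mott state of $Q$ to $\Phi$ up to a phase.

*Seeds and the names of bonds.*

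Let $A_1$ be the sum of the Hamiltonians (5) with $\varphi=0$, over all axes and all transitions with $p\neq q+1$ and $p,q+1\le h$. Apply it for a short time $\kappa$, and call the result $\psi_1$.

In $\psi_1$ all occupations are at most $h$, and $-A_1$ has a positive matrix element for every hop in that range. A local pattern that needs $r$ hops from the Mott state therefore has probability $c\kappa^{2r}+O(\kappa^{2r+1})$, with $c>0$. We fix $\kappa$ so small that the patterns $(0,h,0)$ and $(3,h,3)$ have positive probability along every axis. We also require that the probability of finding any $n_x\neq n$ in $[-2a,2a]^d$ is below $\eta$.

Let $\mathcal S$ be the space in which every occupation is either at most $h$ or equal to $h+3$. A site with $h+3$ atoms is a *seed*, and $s_x$ is its indicator. Put $A_2=B+B^\dagger$, where

$$B=[X^1_{1,h+2},[X^1_{2,h+1},X^1_{3,h}]].$$

The occupations $h+1$ and $h+2$ are absent in $\mathcal S$. So on $\mathcal S$ the operator $B$ equals $X^1_{1,h+2}X^1_{2,h+1}X^1_{3,h}$, and $B^\dagger$ equals the adjoint product. Both preserve $\mathcal S$ and change the number of seeds by one.

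Apply $A_2$ for a time $\vartheta\ll\kappa$, and call the result $\psi_2$. The seed density is

$$f=\vartheta^2\|s_0B\psi_1\|^2+O(\vartheta^3).$$

The coefficient is positive, because $B$ produces the pattern $(3,h+3,0)$ only from $(3,h,3)$.

For $x\ne y$, the Taylor coefficients of $\langle s_xs_y\rangle$ vanish through order $\vartheta^3$, and the fourth derivative is bounded uniformly in $x,y$. Combining this with exponential decay of correlations gives, for small $\vartheta$,

$$\langle s_xs_y\rangle\le Cf^2,\qquad \sum_{y\ne x}|\langle s_xs_y\rangle-f^2|\le C\vartheta^4|\ln\vartheta|^d\le f. \tag{7}$$

From now on we use only elements of $\mathfrak g$ that, with their adjoints, preserve $\mathcal S$ and the positions of the seeds. We compute them on $\mathcal S$, for a fixed seed pattern. For each elementary hop $v$, the sum $V_0=\sum_{(x,y)\parallel\alpha}v_{xy}$ is such an element.

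We can also act next to the seeds. For $q<h$ let $X=X^\alpha_{h+3,q}$, $\tilde X=X^\alpha_{q+1,h+3}$ and $\Gamma_x=\sum_\pm|q+1\rangle\langle q|_{x\pm e_\alpha}$. Both $X^\dagger$ and $\tilde X^\dagger$ annihilate $\mathcal S$, so there

$$[\tilde X^\dagger,\tilde X]-[X^\dagger,X]=\sum_xs_x[\Gamma_x,\Gamma_x^\dagger]=\sum_{x,\pm}s_x\big(|q+1\rangle\langle q+1|-|q\rangle\langle q|\big)_{x\pm e_\alpha}.$$

A combination over $q$ gives $Z_1$, the sum of $n_y-h/2$ over the non-seed $\alpha$-neighbors $y$ of each seed. The constant drops out of all commutators, and we omit it.

We now pass this control outward, in the spirit of [14]. The seeds cut each $\alpha$-line into *segments*. The *level* of a site is its distance along the line to the nearest seed. The *core* of a segment consists of its central two or three sites, or of its only site. Let $P$ be the polynomial of Lemma 4(a) that gives $n_y-n_x$. With $\mathrm{ad}=[Z_j,\cdot\,]$, define for all $v$

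$$Y_j=\tfrac12(\mathrm{ad}^2-\mathrm{ad})V_{j-1},\qquad V_j=(1-\mathrm{ad}^2)V_{j-1},\qquad Z_{j+1}=Z_j+P(Y_j). \tag{8}$$

All these operators act segment by segment. On a segment with sites $1,\dots,m$, induction gives the following as long as $m\ge2j+2$.

- $Z_j=n_j+n_{m+1-j}$, and $V_{j-1}$ contains the hops on the bonds within $[j,m+1-j]$.
- The eigenvalues of $\mathrm{ad}$ on these hops are $0$ and $\pm1$, and $Y_j$ selects the eigenvalue $-1$. So $Y_j=v_{j,j+1}+v_{m+1-j,m-j}$.
- These two bonds are disjoint, so $Z_{j+1}=n_{j+1}+n_{m-j}$.

At the first $j$ with $m\le2j+1$, both $Z_j$ and $V_{j-1}$ are supported in the core. So is everything that (8) builds from them. On a line without seeds, all $Y_j$ vanish.

Give the *name* $(\alpha,j)$ to an $\alpha$-bond directed from level $j$ to level $j+1$. We have shown that, apart from terms inside cores, $Y_j$ is the sum of $v$ over the bonds with this name.

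Let $j_0=\lceil\vartheta^{-3}\rceil$. Call a cube *clean* if it contains no seed and no core site, and if for each axis its sites have pairwise different levels, all at most $j_0$. All bonds in a clean cube have names, and no name occurs twice.

A cube of fixed size is clean with probability $1-O(\vartheta)$, by three estimates.

- A site is a seed with probability $f$. It lies in a core of a given axis with probability at most $3f$.
- By (7) and Chebyshev's inequality, a level exceeds $j_0$ with probability at most $1/(fj_0)$.
- Two given sites have the same level $j\le j_0$ only if one seed lies midway between them, or if two distinct seeds lie at distance $j$ from them along their lines. This has probability at most $f+Cj_0f^2$.

*Cutting the lattice into cubes.*

We use the random-order partition of [15]. Choose an ordering of $\{1,\dots,j_0\}$, and rank the sites by their level along axis $1$. Distances in this section are in the maximum norm.

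In a clean region, the *owner* of a site is the lowest-ranked site within a distance $R$ of it. Call $c$ a *center* if all sites of $c+Q$ have the same owner $o$, and $c-o\in(2a+1)\mathbb Z^d$. The cubes $c+Q$ of different centers are disjoint.

The origin lies in such a cube whenever all sites within distance $2a$ of it have the same owner. For a uniformly random ordering, and in a clean region, this has probability at least

$$\left(\frac{2R+1-4a}{2R+1+4a}\right)^d. \tag{9}$$

Indeed, it suffices that the lowest-ranked site in the union of their neighborhoods lies in the intersection. Fix $R$ so that (9) exceeds $1-\eta$.

A *chart* is an assignment of names that can occur, in a clean region, on the bonds touching $[-a-R,a+R]^d$. There are finitely many charts. A chart determines the directions of its bonds, the ranks of its sites, and whether its origin is a center.

A chart can be recognized by commutators. Write $Y_\iota$ for the operators $Y_j$ belonging to the name $\iota=(\alpha,j)$. For a list of names $\iota_1,\dots,\iota_k$, with consecutive names distinct, put

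$$T_1=Y_{\iota_1},\qquad T_{i+1}=[P(T_i),[P(T_i),Y_{\iota_{i+1}}]]. \tag{10}$$

First evaluate (10) keeping only the terms inside one clean cube. If $T_i$ is the hop on a bond $(x,y)$, then $P(T_i)=n_y-n_x$. The double commutator keeps the hop on the next bond if the two bonds share a site, and otherwise gives zero. So $T_k$ is the hop on the bond $\iota_k$ if all listed bonds are present and consecutive ones touch. Otherwise $T_k=0$.

Take a list that runs through every touching pair of bonds of a chart and ends at a chosen bond of $Q$. Then $T_k\ne0$ exactly when the chart occurs in the cube, up to a translation and reflections.

To check this, note that the names map the bonds of the chart injectively to lattice bonds, preserving axes and contact. The lattice has no triangles, so the images of the bonds at a site meet at one site. Only two bonds of a given axis meet at a site, so lines go to straight lines. Plaquettes close only if parallel lines keep the same direction. The map is therefore a translation combined with reflections.

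Now choose one representative from each reflection class of charts whose origin is a center. For each, substitute the operators $T_k$ for the hops in the polynomial $G$. Let $A_3$ be the Hermitian part of the sum over representatives. A chart has distinct names and hence no symmetry, so each center is counted once, with a definite reflection $\gamma$.

The degree $D$ of $A_3$ in the $Y_\iota$ depends on $Q$, $R$ and $h$. It does not depend on $\vartheta$ or on the ordering. For a fixed seed pattern, each $Y_\iota$ is a sum of terms on at most three consecutive sites. A nonzero nested commutator of at most $D$ such terms has diameter at most $2D$.

Call a center $c$ *good* if the cube of radius $2D+R+3a+2$ around it is clean. Only terms inside that cube enter the commutators that touch $c+Q$. Therefore, for a good center,

$$A_3=(\gamma G\text{ on }c+Q)+(\text{terms supported outside }c+Q). \tag{11}$$

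*The final state.*

Choose $\vartheta$ last, so small that the cube of radius $2D+R+4a+2$ is clean with probability at least $1-\eta$. Averaging (9) over the seeds shows that some ordering puts the origin in a good cube with probability $1-O(\eta)$. Fix that ordering, and apply $A_3$ to $\psi_2$ for unit time.

Let $\Pi_{c,\gamma}$ project on the event that $c$ is good with reflection $\gamma$, and that every site of $c+Q$ holds $n$ atoms. The weight $\|\Pi_{c,\gamma}\psi_2\|^2$ does not depend on $c$. The projectors with $W\subset c+Q$ are mutually orthogonal, and their total weight is $1-O(\eta)$.

By (11), $e^{-iA_3}\Pi_{c,\gamma}\psi_2$ is a product of $\gamma\Phi$ on $c+Q$ and a state outside. Different pairs $(c,\gamma)$ have different seed patterns outside $W$, so they do not interfere in the reduced state on $W$.

That state is therefore within $O(\sqrt\eta)$ of a mixture, over $\gamma$, of the spatially averaged reduced states of $\gamma\Phi$. Each of these is within $O(\eta)$ of $\omega_W$, since $\omega$ is reflection invariant. We choose $\eta$ so that the total error is below $\delta/2$.

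It remains to check the walls.

- The stage $A_1$ needs no reversed drift.
- During $A_2$, with $\vartheta$ small, the wall patterns $(0,h,0)$ keep a probability bounded below.
- During $A_3$ the seeds are fixed. A seed with no seed next to it along $\alpha$ is an $\alpha$-wall, and by (7) it occurs with probability at least $f-2Cf^2>0$.

Lemmas 2 and 3 now give a finite sequence of averaged pulses that reaches $\omega_W$ within $3\delta/4$, for all large $L$. Lemma 1 and the return to the laboratory frame convert it into pulses (3) for all small $J$. This proves the theorem. ∎

In summary, amplitude modulation can switch a Mott insulator to a superfluid at arbitrarily large $U/J$, with pulses independent of the size of the lattice. It can also produce every other homogeneous state.

The form of this statement is dictated by the dynamics. By symmetry and the moment bounds, every infinite-volume state reached in a finite time is homogeneous. The finite window is also necessary: the cutoff estimate and (4) show that $\langle b_x^\dagger b_y\rangle\to0$ at large distances after any finite modulation (compare [13,16]).

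The theorem establishes what can be reached, and is not an experimental protocol. The waiting times in Lemma 3 may be enormous, and losses and real interband transitions are absent from (1). The proof needs (2), which fails for $U_3=0$, and for $d\ge2$ it needs separate control of the axes.

In conclusion, in this model neither the closing of the gap nor the positivity of the tunneling prevents control of the transition in the thermodynamic limit. The open question is how the shortest possible duration grows with the desired coherence length.
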